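\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ORS}{\mathsf{ORS}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator*{\Exp}{\mathbb{E}}

\title{Improved Upper Bounds for Ordered Ruzsa--Szemer\'edi Graphs\\ via Entropic Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi, Khanna, and Kiss [SODA'25], following Behnezhad and Ghafari [FOCS'24], bounded the update time of fully dynamic approximate matching in terms of one extremal quantity:
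\begin{itemize}
\item $\ORS(n,r)$ is the maximum length of a sequence of edge-disjoint matchings of size $r$ on $n$ vertices in which no matching spans an edge of a later one.
\end{itemize}
This quantity is bounded for $r=\delta n$ with $\delta>1/4$, and is superpolylogarithmic for every fixed $\delta<1/4$. Upper bounds are weak even just below this threshold. For ordinary Ruzsa--Szemer\'edi graphs, the best one there is $n/(\log n)^{1+o(1)}$, due to Fox, Huang, and Sudakov.

\paragraph{Our Result:} We prove that for every small fixed $\eps>0$,
\[
\ORS\big(n,(1/4-\eps)\,n\big)\le \frac{n}{(\log n)^{\Omega(1/(\eps\log(1/\eps)))}} .
\]
The saving thus exceeds any given power of $\log n$ on an interval below $1/4$. This is new for ordinary Ruzsa--Szemer\'edi graphs as well. As a consequence, every bipartite graph has a matching sparsifier with ratio $2/3+\gamma$ and $n^2/(\log n)^{\Omega(1/(\gamma\log(1/\gamma)))}$ edges.

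We do not determine the polynomial order of $\ORS$, and our bound does not reach the small matching sizes that govern the dynamic algorithms.
\end{abstract}

\section{Introduction}

We study how many large induced matchings a graph can be built from. The question goes back to Ruzsa and Szemer\'edi~\cite{RS78}. When the matchings have linear size, it controls the size of matching sparsifiers~\cite{GKK12,ABKL23}. Its ordered form has recently become central to dynamic matching.

\begin{definition}[\cite{BG24}]
An \textbf{$(r,t)$-ORS graph} is a union of edge-disjoint matchings $M_1,\dots,M_t$, each of size $r$, such that for all $i<j$ no edge of $M_j$ has both endpoints in $V(M_i)$. We write $\ORS(n,r)$ for the largest $t$ attainable on $n$ vertices. If the condition holds for all $i\ne j$, the graph is an \textbf{$(r,t)$-RS graph}.
\end{definition}

Improving on~\cite{BG24}, the algorithm of~\cite{AKK25} maintains a $(1-\eps)$-approximate maximum matching in $n^{o(1)}\cdot\ORS(n,\Theta_\eps(n))$ amortized update time. What remains is to understand $\ORS(n,\delta n)$ for constant $\delta$. For $\delta<1/4$, the published bounds are
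\begin{equation}\label{eq:known}
n^{\Omega_\delta(1/\log\log n)}\le \ORS(n,\delta n)\le \frac{n}{\log^{(\mathrm{poly}(1/\delta))}n},
\end{equation}
where $\log^{(k)}$ is the $k$-fold logarithm. The lower bound is from~\cite{FLN02,GKK12} and the upper bound from~\cite{BG24}. Pratt~\cite{Pra26} showed that the ordered and unordered problems are equivalent at the level of polynomial exponents. His reduction shrinks the matchings and loses a polynomial factor, so it does not transfer the finer bounds discussed next.

For RS graphs, Fox's removal lemma~\cite{Fox11} lowers the number of logarithms in~\eqref{eq:known} to $O(\log(1/\delta))$. Fox, Huang, and Sudakov~\cite{FHS17} examined the range near the threshold $1/4$. They proved that $t=O(1)$ for $\delta>1/4$, that $t=O(\log n)$ for $\delta=1/4$, and that $t=O(n/\log n)$ for $1/5<\delta<1/4$. For $\delta$ close enough to $1/4$ they obtained
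\begin{equation}\label{eq:fhs}
t\le \frac{n}{\log n\cdot 2^{\Omega(\log^* n)}},
\end{equation}
and they asked for the gap in this range to be closed. To our knowledge,~\eqref{eq:fhs} has not been improved for any fixed $\delta<1/4$.

\subsection{Our Contribution}

We replace the single logarithm in~\eqref{eq:fhs} by an arbitrarily large power, and we do so for ordered graphs.

\begin{result}\label{res:ors}
For every sufficiently small fixed $\eps>0$, an $n$-vertex $(r,t)$-ORS graph with $r\ge(1/4-\eps)n$ satisfies
\[
t\le \frac{n}{(\log n)^{\Omega(1/(\eps\log(1/\eps)))}} .
\]
\end{result}

Theorem~\ref{thm:ors} gives a version in which $\eps$ may depend on $n$. In particular, matchings of size $(1/4-o(1))n$ force $t\le n/(\log n)^{\omega(1)}$.

Graphs near the threshold are the obstruction to beating the ratio $2/3$ for matching sparsifiers. Call $H\subseteq G$ an \textbf{$\alpha$-sparsifier} of a bipartite graph $G$ if
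\[
\mu(H\cup G')\ge\alpha\cdot\mu(G\cup G')
\]
whenever $G\cup G'$ is bipartite. Here $\mu$ is the maximum matching size. Such an $H$ can serve as the message of a one-way protocol for $\alpha$-approximate matching. Goel, Kapralov, and Khanna~\cite{GKK12} showed that $O(n)$ edges suffice for $\alpha=2/3$, while any larger constant ratio requires $n^{1+\Omega(1/\log\log n)}$ edges. The upper bounds we know of above $2/3$ come from regularity and removal lemmas (see~\cite{GKK12,ABKL23}), and save only iterated logarithms over $n^2$.

\begin{result}\label{res:sparse}
For every sufficiently small fixed $\gamma>0$, every $n$-vertex bipartite graph has a $(2/3+\gamma)$-sparsifier with at most $n^2/(\log n)^{\Omega(1/(\gamma\log(1/\gamma)))}$ edges.
\end{result}

These results fall short of the main question left by~\cite{AKK25}. They do not decide whether $\ORS(n,\delta n)\le n^{1-\Omega(1)}$ for any fixed $\delta<1/4$. They also give no improvement in the update time of that algorithm, which depends on small values of $\delta$.

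\subsection{Our Proof at a High Level}

\paragraph{The approach of~\cite{FHS17}.} Near the threshold, the proof of the Plotkin bound is almost tight. As a result, a typical edge has exactly one endpoint in a typical set $V(M_i)$. Membership of a vertex in $V(M_i)$ is therefore almost determined by that of a neighbor. About $m\approx n/t$ vertices suffice to give most vertices a neighbor, so each matching is almost described by $m$ bits. Different matchings need different descriptions, which gives $t\le 2^{O(m)}$ and hence $t=O(n/\log n)$.

\paragraph{Our approach.} The descriptions are not arbitrary strings. Viewed as functions on $m$ cells of vertices, they change across only an $O(\eps)$ fraction of the edges. We would like to conclude that they lie close to a space of dimension $m^{\tilde O(\eps)}$. This fails as stated, for instance when the graph has many components. We must first pass to a suitable part of the graph, and a constant fraction of the matchings must remain large inside that part.

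We choose the part as a weight function $\varphi$ that minimizes Dirichlet energy plus entropy. Minimality alone implies a logarithmic Sobolev inequality for the reweighted graph. Hypercontractivity then bounds the number of its small eigenvalues, which is the dimension bound we need. We obtain $\log t\le m^{\tilde O(\eps)}$ in place of $\log t\le O(m)$.

The order causes one more difficulty, since the description of $M_i$ is smooth only along later matchings. We split the sequence into $K\approx 1/\eps$ windows and minimize one functional for each suffix of windows. For some suffix, its first window raises the minimum by very little. The matchings of that window then survive the localization. Their own edges, on which we have no control, carry only a $1/K$ share of the weight.

The tradeoff between localization and the number of small eigenvalues is in the spirit of Arora, Barak, and Steurer~\cite{ABS15}. Minimizers of energy--entropy functionals and their Euler--Lagrange equations are classical tools; see Rothaus~\cite{Rot81}. The greedy construction behind Result~\ref{res:sparse} follows~\cite{GKK12}.

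\section{Preliminaries}

\subsection{Basic Notation}

Given matchings $M_1,\dots,M_t$, we write $V_i:=V(M_i)$. For $x\in V_i$, its partner in $M_i$ is $M_i(x)$. For a set $I$ of indices, $d_I(x)$ is the fraction of $i\in I$ with $x\in V_i$. The symbol $\avg$ denotes a uniform average.

Let $\nu$ be a distribution with full support on a finite set $\Omega$. We write $\|h\|_{p,\nu}$ for the $L^p(\nu)$ norm, and $\|h\|_\nu$ when $p=2$. For $f\ge0$, let
\[
\Ent_\nu(f):=\Exp_\nu[f\ln f]-\Exp_\nu[f]\cdot\ln\Exp_\nu[f].
\]
A \textbf{Dirichlet form} is a form $\D(h)=\sum_{\{a,a'\}}c(a,a')(h(a)-h(a'))^2$ with all $c(a,a')\ge0$. Its \textbf{operator} is the self-adjoint $\Lap$ on $L^2(\nu)$ with $\langle h,\Lap h\rangle_\nu=\D(h)$. The operators $e^{-s\Lap}$ form a reversible Markov semigroup.

\subsection{Tools from Prior Work}

We use the theorem of Gross~\cite{Gro75}, in its form for finite reversible chains.

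\begin{proposition}[{\cite[Theorem 3.5]{DS96}}]\label{prop:hyper}
Suppose that $\Ent_\nu(h^2)\le\D(h)$ for all $h:\Omega\to\mathbb R$. Then for $s\ge0$ and $q=1+e^{4s}$, we have $\|e^{-s\Lap}h\|_{q,\nu}\le\|h\|_{2,\nu}$ for all $h$.
\end{proposition}

The next fact follows by comparing volumes.

\begin{fact}\label{fact:pack}
The unit ball of an $R$-dimensional Euclidean space contains at most $21^R$ points at pairwise distance at least $1/10$.
\end{fact}

\subsection{An Auxiliary Lemma on ORS Graphs}

The following is a stability form of the Plotkin-type argument in~\cite{FHS17}. For $i<j$, each edge of $M_j$ has at most one endpoint in $V_i$. Hence $|V_i\cap V_j|\le r$, and
\[
a_{ij}:=1-|V_i\cap V_j|/r
\]
is the fraction of edges of $M_j$ with no endpoint in $V_i$.

\begin{lemma}\label{lem:tight}
Let $\eps\le1/100$, and consider an $n$-vertex $(r,t)$-ORS graph with $r\ge(1/4-\eps)n$. Let $I,J$ be sets of $w\ge1/\eps$ indices each, with all of $I$ preceding all of $J$. Then
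\[
\avg_x\,(d_I(x)-1/2)^2\le2\eps,\qquad
\avg_x\,(d_J(x)-1/2)^2\le2\eps,\qquad
\avg_{i\in I,\,j\in J}a_{ij}\le13\eps .
\]
\end{lemma}

\begin{proof}
Put $\rho:=2r/n\in[1/2-2\eps,1]$, so that $\avg_x d_I(x)=\rho$. We have
\[
\avg_x d_I(x)^2=\frac1{w^2n}\sum_{i,i'\in I}|V_i\cap V_{i'}|\le\frac\rho2\Big(1+\frac1w\Big).
\]
Thus $\avg_x(d_I(x)-1/2)^2\le 1/4-\rho/2+1/(2w)\le2\eps$. The same argument applies to $J$.

Expanding around $1/2$ and using Cauchy--Schwarz gives $\avg_x d_I(x)d_J(x)\ge\rho-1/4-2\eps$. Therefore
\[
\avg_{i,j}a_{ij}=1-\frac2\rho\,\avg_x d_I(x)d_J(x)\le\frac{1/2+4\eps}{\rho}-1\le13\eps.\qedhere
\]
\end{proof}

\section{An Entropic Localization Lemma}

This section does not involve matchings. Let $V$ be a finite set, partitioned into at most $m$ \textbf{cells}. We regard a function on the cells also as a function on $V$.

Call $\psi:V\to\mathbb R_{\ge0}$ \textbf{admissible} if it is constant on every cell and $\sum_x\psi(x)^2=1$. Such a function gives each cell $a$ the probability $\sum_{x\in a}\psi(x)^2$. Let $H(\psi)\in[0,\ln m]$ be the Shannon entropy of this distribution on cells.

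Given weights $c(x,y)\ge0$ on pairs and a function $u:V\to\mathbb R$, define
\[
Q(\psi):=\sum_{\{x,y\}}c(x,y)(\psi(x)-\psi(y))^2+\sum_x u(x)\psi(x)^2 .
\]
By compactness, $Q+H$ attains its minimum over admissible functions.

\begin{lemma}\label{lem:local}
Let $\varphi$ be an admissible minimizer of $Q+H$. Let $\nu$ be its distribution on cells, and let $\Omega$ be the support of $\nu$. For $h:\Omega\to\mathbb R$, extended by zero to the other cells, put
\[
\D(h):=\sum_{\{x,y\}}c(x,y)\,\varphi(x)\varphi(y)\,(h(x)-h(y))^2 .
\]
For all $K\ge1$ and $E>0$, there is a subspace $S\subseteq L^2(\nu)$ of dimension at most $K^{E/2}\cdot m^{2/K}$ whose orthogonal projection $\Pi$ satisfies
\[
\|h-\Pi h\|_\nu^2\le\D(h)/E\qquad\text{for every } h.
\]
\end{lemma}

Note that $\D$ is a Dirichlet form on $\Omega$. We first extract a logarithmic Sobolev inequality from the minimality of $\varphi$.

\begin{claim}\label{clm:lsi}
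Every $h:\Omega\to\mathbb R$ satisfies $\Ent_\nu(h^2)\le\D(h)$.
\end{claim}

\begin{proof}
Both sides are homogeneous, and $\D(|h|)\le\D(h)$. So we may assume that $h\ge0$ and $\Exp_\nu[h^2]=1$. Then $\varphi h$ is admissible.

For real numbers $p,p',k,k'$, we have the identity
\[
(pk-p'k')^2=pp'(k-k')^2+(p-p')(pk^2-p'k'^2).
\]
Writing $Q(\cdot,\cdot)$ for the symmetric bilinear form of $Q$, it gives $Q(\varphi h)=\D(h)+Q(\varphi,\varphi h^2)$. Also,
\[
H(\varphi h)=-\Exp_\nu[h^2\ln\nu]-\Ent_\nu(h^2).
\]
Define the linear functional $\ell(f):=Q(\varphi,\varphi f)-\Exp_\nu[f\ln\nu]$ on functions $f:\Omega\to\mathbb R$. Then
\begin{equation}\label{eq:ground}
(Q+H)(\varphi h)=\D(h)-\Ent_\nu(h^2)+\ell(h^2).
\end{equation}

Take any $f$ with $\Exp_\nu f=0$, and apply~\eqref{eq:ground} to $\sqrt{1+\tau f}$ for small $|\tau|$. The first two terms on the right are $O(\tau^2)$, and the last is $\ell(1)+\tau\ell(f)$. The left side is minimized at $\tau=0$, so $\ell(f)=0$.

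For our original $h$, it follows that $\ell(h^2)=\ell(1)=(Q+H)(\varphi)$. Since $(Q+H)(\varphi h)\ge(Q+H)(\varphi)$, the claim follows from~\eqref{eq:ground}.
\end{proof}

Next we count the small eigenvalues of the operator $\Lap$ of $\D$.

\begin{claim}\label{clm:eig}
At most $K^{E/2}\cdot m^{2/K}$ eigenvalues of $\Lap$, counted with multiplicity, are at most $E$.
\end{claim}

\begin{proof}
Let $s:=(\ln K)/4$ and $q:=1+e^{4s}=K+1$. Let $q'$ be the exponent conjugate to $q$. By Claim~\ref{clm:lsi}, Proposition~\ref{prop:hyper}, and duality, $\|e^{-s\Lap}h\|_{2,\nu}\le\|h\|_{q',\nu}$ for all $h$.

The functions $\one_a/\sqrt{\nu(a)}$ for $a\in\Omega$ form an orthonormal basis of $L^2(\nu)$. Hence
\[
\operatorname{tr}e^{-2s\Lap}
=\sum_{a\in\Omega}\frac{\|e^{-s\Lap}\one_a\|_\nu^2}{\nu(a)}
\le\sum_{a\in\Omega}\nu(a)^{2/q'-1}
=\sum_{a\in\Omega}\nu(a)^{1-2/q}\le m^{2/q}.
\]
The last step uses concavity and $q\ge2$. Each eigenvalue at most $E$ contributes at least $e^{-2sE}=K^{-E/2}$ to the trace.
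\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $S$ be the span of the eigenfunctions of $\Lap$ with eigenvalue at most $E$. Claim~\ref{clm:eig} bounds its dimension. Expanding $h$ in an eigenbasis gives $\D(h)\ge E\cdot\|h-\Pi h\|_\nu^2$.
\end{proof}

\section{An Upper Bound for ORS Graphs}

We now state Result~\ref{res:ors} formally.

\begin{theorem}\label{thm:ors}
There are absolute constants $c,\eps_0>0$ such that for all $\eps\in(0,\eps_0]$, $n\ge\eps^{-10}$, and $r\ge(1/4-\eps)n$,
\[
\ORS(n,r)\le\max\Big\{2\sqrt n,\ \frac{n}{(\ln n)^{c/(\eps\ln(1/\eps))}}\Big\}.
\]
\end{theorem}

The theorem follows from the next lemma, which relates the number of matchings to the density of the graph. We make no attempt to optimize constants. Throughout this section,
\[
\eps\le10^{-9},\qquad K:=\lceil1/\eps\rceil,\qquad B:=2000,\qquad A:=100B,\qquad \beta:=10^5AB\cdot\frac{\ln K}{K}.
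\]

\begin{lemma}\label{lem:main}
Let $G=(L\sqcup R,E(G))$ be a bipartite $(r,t)$-ORS graph on $n$ vertices with $r\ge(1/4-\eps)n$. Suppose that $w:=\lfloor t/(K+1)\rfloor\ge K$, and let $m:=\lceil12n\ln K/w\rceil+1$. Then
\[
w\le 20\cdot21^{m^\beta}.
\]
\end{lemma}

Split the first $(K+1)w$ indices into consecutive \textbf{windows} $W_1,\dots,W_{K+1}$ of size $w$, and write $d_b:=d_{W_b}$. For each index $i$, define
\[
g_i(x):=\begin{cases}\one[x\in V_i]&x\in L,\\ \one[x\notin V_i]&x\in R.\end{cases}
\]
An edge with exactly one endpoint in $V_i$ has equal values of $g_i$ at its endpoints. So for $i<j$, the function $g_i$ changes across exactly $a_{ij}\cdot r$ edges of $M_j$.

\subsection{Forming the Cells}

We use the last window to approximate the functions $g_i$ by functions on $m$ cells. Given approximations $\hat g_i$ and $b\in[K]$, let
\[
e_b(x):=\avg_{i\in W_b}\one[g_i(x)\ne\hat g_i(x)].
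\]

\begin{claim}\label{clm:cells}
There is a partition of the vertices into at most $m$ cells, together with $\{0,1\}$-valued functions $\hat g_i$ that are constant on cells, such that $\avg_{b\in[K]}\avg_x e_b(x)\le255\eps$.
\end{claim}

\begin{proof}
Let $G_*$ be the union of the matchings in $W_{K+1}$. Put each vertex in a set $Z$ independently with probability $p:=4\ln K/w\le1$.

If $x$ has degree at least $w/4$ in $G_*$ and has a $G_*$-neighbor in $Z$, let $z(x)$ be a uniformly random such neighbor. Otherwise let $z(x):=\bot$. The cells are the nonempty fibers of $z$. Set $\hat g_i(x):=g_i(z(x))$, with $g_i(\bot):=0$.

Fix $b\in[K]$. There are three contributions to the expectation of $\avg_x e_b(x)$.
\begin{enumerate}
\item A vertex of degree below $w/4$ has $d_{K+1}(x)<1/4$. By Lemma~\ref{lem:tight}, such vertices form at most a $32\eps$ fraction.
\item Any other vertex has no neighbor in $Z$ with probability at most $e^{-pw/4}=1/K\le\eps$.
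\item By symmetry, each $G_*$-neighbor of such a vertex $x$ equals $z(x)$ with probability at most $4/w$. So the errors with $z(x)\ne\bot$ contribute at most
\[
\frac1n\cdot\frac4w\cdot2wr\cdot\avg_{i\in W_b,\,j\in W_{K+1}}a_{ij}\le52\eps,
\]
by Lemma~\ref{lem:tight} and $r\le n/2$.
\end{enumerate}
The expectation is thus at most $85\eps$ for every $b$. By Markov's inequality, some outcome has both $|Z|\le3pn$ and $\avg_b\avg_xe_b(x)\le255\eps$. There are then at most $3pn+1\le m$ cells.
\end{proof}

Fix these cells. For $1\le b<b'\le K$, define
\[
s_{b,b'}(x):=\avg_{i\in W_b,\,j\in W_{b'}}\one\big[x\in V_j\text{ and }\hat g_i(x)\ne\hat g_i(M_j(x))\big].
\]
We collect all the ways in which a vertex can be atypical for window $b$ in one \textbf{penalty}:
\[
u_b(x):=\frac{e_b(x)+(d_b(x)-1/2)^2}{\eps}+\sum_{b'=b+1}^Ks_{b,b'}(x).
\]

\begin{claim}\label{clm:penalty}
$\avg_{b\in[K]}\avg_xu_b(x)\le B-1$.
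\end{claim}

\begin{proof}
If $\hat g_i$ changes across an edge, then either $g_i$ changes across it, or $g_i\ne\hat g_i$ at one of its endpoints. By Lemma~\ref{lem:tight},
\[
\avg_xs_{b,b'}(x)\le13\eps+2\avg_xe_b(x).
\]
Using Claim~\ref{clm:cells}, Lemma~\ref{lem:tight}, and $K\eps\le2$, the average in the statement is at most $255+2+2\cdot(13+510)<B-1$.
\end{proof}

\subsection{Choosing a Window and a Localization}

Let $\lambda:=(\ln m)/K$. For admissible $\psi$ and $b\in[K]$, define the energy of window $b$ as
\[
\En_b(\psi):=\avg_{j\in W_b}\sum_{xy\in M_j}(\psi(x)-\psi(y))^2.
\]
For $b\in[K+1]$, define the functional of the suffix starting at $b$ as
\[
\F_b(\psi):=H(\psi)+\lambda\sum_{b'=b}^K\Big(A\cdot\En_{b'}(\psi)+\sum_xu_{b'}(x)\psi(x)^2\Big).
\]

\begin{claim}\label{clm:window}
There is $b\in[K]$ and an admissible minimizer $\varphi$ of $\F_b$ such that
\[
\En_b(\varphi)\le\frac1{100}\qquad\text{and}\qquad\sum_xu_b(x)\varphi(x)^2\le B.
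\]
\end{claim}

\begin{proof}
Let $F_b$ be the minimum of $\F_b$. We have $F_{K+1}\ge0$. The constant function $1/\sqrt n$ has zero energy in every window, so Claim~\ref{clm:penalty} gives $F_1\le B\ln m$. Hence some $b\in[K]$ has $F_b-F_{b+1}\le B\lambda$.

Let $\varphi$ minimize $\F_b$. Since $\F_{b+1}(\varphi)\ge F_{b+1}$,
\[
\lambda\Big(A\cdot\En_b(\varphi)+\sum_xu_b(x)\varphi(x)^2\Big)=\F_b(\varphi)-\F_{b+1}(\varphi)\le B\lambda .
\]
Both terms on the left are nonnegative, and $A=100B$.
\end{proof}

Fix this $b$ and $\varphi$. The functional $\F_b$ has the form $Q+H$ of Lemma~\ref{lem:local}, with weight $A\lambda/w$ on every edge of the windows $b,\dots,K$. Let $\nu$ and $\D$ be as in that lemma.

For $f:V(G)\to\mathbb R$, write $\|f\|_\varphi^2:=\sum_x\varphi(x)^2f(x)^2$. On functions that are constant on cells, this agrees with $\|\cdot\|_\nu^2$. We measure the size of $M_j$ after localization by
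\[
\kappa_j:=\sum_{xy\in M_j}\min\{\varphi(x)^2,\varphi(y)^2\}.
\]
Call $i\in W_b$ \textbf{good} if
\[
\kappa_i\ge\frac1{20},\qquad \|g_i-\hat g_i\|_\varphi^2\le40\eps B,\qquad \D(\hat g_i)\le40AB\lambda .
\]

\begin{claim}\label{clm:good}
At least $w/20$ indices in $W_b$ are good.
\end{claim}

\begin{proof}
We treat the three conditions in order.

For all real $p,q$ we have $\min\{p^2,q^2\}\ge(p^2+q^2)/4-(p-q)^2/2$. Indeed, $q^2$ minus the right side equals $(p/2-q)^2+q^2/4$, and the right side is symmetric. By Claim~\ref{clm:window} and Cauchy--Schwarz,
\[
\sum_x\varphi(x)^2d_b(x)\ge\frac12-\sqrt{\eps B}\ge0.45.
\]
Therefore
\[
\avg_{i\in W_b}\kappa_i\ge\frac14\sum_x\varphi(x)^2d_b(x)-\frac12\En_b(\varphi)\ge\frac1{10}.
\]
Every $\kappa_i$ is at most $1/2$. So at least a $1/10$ fraction of the indices in $W_b$ have $\kappa_i\ge1/20$.

For the second condition, Claim~\ref{clm:window} gives
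\[
\avg_{i\in W_b}\|g_i-\hat g_i\|_\varphi^2=\sum_x\varphi(x)^2e_b(x)\le\eps B.
\]

For the third, use $\varphi(x)\varphi(y)\le(\varphi(x)^2+\varphi(y)^2)/2$. Window $b$ contributes at most $A\lambda/2$ to $\D(\hat g_i)$, however $\hat g_i$ behaves on its edges. On average over $i\in W_b$, a window $b'>b$ contributes at most $\frac{A\lambda}2\sum_x\varphi(x)^2s_{b,b'}(x)$. Thus
\[
\avg_{i\in W_b}\D(\hat g_i)\le\frac{A\lambda}2(1+B)\le AB\lambda .
\]

By Markov's inequality, each of the last two conditions fails for at most a $1/40$ fraction of the indices. This leaves a fraction of at least $1/10-2/40=1/20$.
\end{proof}

\subsection{Counting the Matchings}

The ORS condition keeps good indices far apart, even after localization.

\begin{claim}\label{clm:far}
If $i<j$ are good, then $\|g_i-g_j\|_\varphi\ge0.22$.
\end{claim}

\begin{proof}
Every edge of $M_j$ has an endpoint $x\in V_j\setminus V_i$, and $g_i(x)\ne g_j(x)$ at such a vertex. These endpoints are distinct for distinct edges. Hence $\|g_i-g_j\|_\varphi^2\ge\kappa_j\ge1/20$.
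\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Apply Lemma~\ref{lem:local} with our $K$ and with $E:=10^5AB\lambda$. The resulting subspace has dimension at most
\[
K^{E/2}\cdot m^{2/K}=m^{\beta/2+2/K}\le m^\beta .
\]
For good $i$ we have
\[
\|g_i-\hat g_i\|_\varphi\le\sqrt{40\eps B}\le0.02
\qquad\text{and}\qquad
\|\hat g_i-\Pi\hat g_i\|_\nu\le\sqrt{40/10^5}=0.02 .
\]
By Claim~\ref{clm:far}, the points $\Pi\hat g_i$ for good $i$ are at pairwise distance at least $0.22-0.08>1/10$. They lie in the unit ball, since $\hat g_i$ is $\{0,1\}$-valued. Claim~\ref{clm:good} and Fact~\ref{fact:pack} give $w/20\le21^{m^\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ors}]
Take an $n$-vertex $(r,t)$-ORS graph with $t>2\sqrt n$. Its bipartite double cover is a $(2r,t)$-ORS graph on $N:=2n$ vertices, and $2r\ge(1/4-\eps)N$. We apply Lemma~\ref{lem:main} to this cover.

For small $\eps_0$ we have $N\ge K^9$. As $t\ge\sqrt N$, it follows that $w\ge t/(2K)\ge K$ and $\ln(w/20)\ge(\ln N)/3$. The lemma then yields
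\[
m^\beta\ge\frac{\ln N}{3\ln21}\ge\sqrt{\ln n}.
\]
Counting edges gives $t\le2N$, so
\[
m\le\frac{24K\ln K\cdot N}{t}+2\le \frac{K^2N}{t}.
\]
Combining the two bounds, $t\le2K^2n/(\ln n)^{1/(2\beta)}$.

Finally, $1/\beta=\Theta(1/(\eps\ln(1/\eps)))$. For small $\eps_0$ this gives $2K^2\le(\ln n)^{1/(4\beta)}$. Hence $t\le n/(\ln n)^{1/(4\beta)}$, as required.
\end{proof}

\section{A Matching Sparsifier Beyond Two Thirds}

The following theorem formalizes Result~\ref{res:sparse}.

\begin{theorem}\label{thm:sparse}
There are absolute constants $c',\gamma_0>0$ such that for every $\gamma\in(0,\gamma_0]$, every $n$-vertex bipartite graph has a $(2/3+\gamma)$-sparsifier with
\[
O_\gamma\Big(\frac{n^2}{(\ln n)^{c'/(\gamma\ln(1/\gamma))}}\Big)
\]
edges.
\end{theorem}

The greedy construction of a sparsifier produces matchings that may be much smaller than $n$, so Theorem~\ref{thm:ors} does not apply directly. However, each matching comes with a small vertex cover. We show that these covers confine many of the matchings to about $4r$ vertices.

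\subsection{From Small Covers to ORS Graphs}

\begin{lemma}\label{lem:cover}
Let $\eps\in(0,1/100]$ and $T:=\lceil8/\eps^3\rceil$. Let $M_1,\dots,M_t$ be edge-disjoint matchings of size $r$. Suppose that for each $i$ there is a set $C_i$ of at most $(2+\eps)r$ vertices that is disjoint from $V_i$ and meets every edge of $M_j$ for all $j>i$. Then
\[
\ORS\big(\lfloor(4+240\eps)r\rfloor,\ \lceil(1-22\eps)r\rceil\big)\ge\tfrac12\lfloor t/2^T\rfloor .
\]
\end{lemma}

\begin{proof}
We may assume that $t$ is a positive multiple of $2^T$.

We first find two consecutive intervals of indices with similar degrees. Give an interval $P$ the value $\sum_xd_P(x)^2/(2r)\in[0,1]$. If $P$ has halves $I$ and $J$, the average of their values exceeds the value of $P$ by $\sum_x(d_I(x)-d_J(x))^2/(8r)$. Start from $[t]$ and repeatedly pass to the half of larger value. Within $T$ steps we meet halves $I<J$ with $|I|=|J|\ge t/2^T$ and
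\begin{equation}\label{eq:stable}
\sum_x(d_I(x)-d_J(x))^2\le\eps^3r.
\end{equation}

Write $d:=d_J$, and let $c(x)$ be the fraction of $i\in I$ with $x\in C_i$. For every edge $xy$ of a matching in $J$, the hypotheses give
\begin{equation}\label{eq:covers}
c(x)+c(y)\ge1,\qquad d_I(y)\le c(x)\le1-d_I(x).
\end{equation}
Choose such an edge uniformly at random. A vertex $v$ is one of its endpoints with probability $d(v)/r$. Define
\[
Y:=\frac{c(x)}{d(x)}+\frac{c(y)}{d(y)},\qquad X:=\frac1{d(x)}+\frac1{d(y)},\qquad Y':=Y-2+8\eps .
\]
Then $Y\ge1$ always, and $\Exp[Y]\le\sum_vc(v)/r\le2+\eps$. Call the edge \textbf{stable} if $|d_I-d|\le\eps$ at both endpoints. By~\eqref{eq:stable}, it is unstable with probability at most $\eps$.

We claim that every stable edge satisfies
\begin{equation}\label{eq:edge}
Y'\ge0,\qquad\text{and}\qquad X\le4+4Y'+2\eps\ \text{ whenever } Y\le3.
\end{equation}
Name the endpoints so that $p:=d(x)\le q:=d(y)$, and put $\Delta:=1/p-1/q\ge0$. By~\eqref{eq:covers},
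\[
Y\ge c(x)\Delta+1/q,\qquad c(x)\ge q-\eps,\qquad p+q\le1+2\eps .
\]
There are two cases.
\begin{enumerate}
\item Suppose $q\le1/2$. Then $Y\ge1/q\ge2$. If $Y\le3$, then $q\ge1/3$, so $c(x)\ge1/4$. Hence $X-4=\Delta+2(1/q-2)\le4(Y-2)\le 4Y'$.
\item Suppose $q>1/2$. Then $Y\ge(1/2-\eps)\Delta+1/q\ge(1/2-\eps)X$. Also $X\ge4/(p+q)\ge4/(1+2\eps)$, so $Y\ge2-8\eps$. If $Y\le3$, then $X\le2Y+18\eps=4+2Y'+2\eps$.
\end{enumerate}
This proves~\eqref{eq:edge}.

Since $Y'\ge-1$ on every edge, we have $\Exp[Y'\cdot\one_{\mathrm{stable}}]\le9\eps+\eps=10\eps$. Call an edge \textbf{regular} if it is stable and has $Y\le3$. By Markov's inequality, the random edge fails to be regular with probability at most $11\eps$.

By~\eqref{eq:edge}, a regular edge has $X\le9$. Both of its endpoints therefore lie in $U:=\{v:d(v)\ge1/9\}$. Moreover,
\[
\frac{|U|}r=\Exp\Big[\sum_{v\in\{x,y\}\cap U}\frac1{d(v)}\Big]\le(4+40\eps+2\eps)+18\cdot11\eps=4+240\eps .
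\]
At least half of the matchings in $J$ contain at least $(1-22\eps)r$ regular edges. Keep exactly $\lceil(1-22\eps)r\rceil$ regular edges from each of them. These matchings form an ORS graph on $U$, because every edge of a later matching has an endpoint in $C_i$, and hence outside $V_i$.
\end{proof}

\subsection{The Greedy Construction}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $G$ be the given graph, and start with $H=\emptyset$. While $H$ is not a $(2/3+\gamma)$-sparsifier, choose a graph $G'$ witnessing this, and put $\mu:=\mu(G\cup G')$. By K\H{o}nig's theorem, $H\cup G'$ has a vertex cover $C$ with $|C|<(2/3+\gamma)\mu$.

Let $M$ consist of the edges of a maximum matching of $G\cup G'$ that avoid $C$. Then $M\subseteq G\setminus H$ and $|M|>(1/3-\gamma)\mu$. For $\gamma\le1/30$, this gives $|C|\le(2+10\gamma)|M|$. Add $M$ to $H$ and repeat. The process ends with a sparsifier, and it remains to count its edges.

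For an integer $k\ge0$, consider the added matchings whose size lies in $[(1+\gamma)^k,(1+\gamma)^{k+1})$. Trim each to size $r:=\lceil(1+\gamma)^k\rceil$, and list them in reverse order of addition. Each set $C$ avoids its own matching and covers all matchings added before it. So these matchings satisfy the hypotheses of Lemma~\ref{lem:cover} with $\eps:=13\gamma$.

The ORS graph given by that lemma has $\Theta(r)$ vertices. The ratio of its matching size to its number of vertices is at least
\[
\frac{1-22\eps}{4+240\eps}\ge\frac14-21\eps .
\]
Apply Theorem~\ref{thm:ors} with parameter $21\eps=273\gamma$. If $r$ is too small for that theorem, then $r=O_\gamma(1)$, and the ORS graph trivially has $O_\gamma(1)$ matchings. In either case, the number of matchings in this size class is
\[
O_\gamma\Big(\frac{r}{(\ln(r+2))^{c'/(\gamma\ln(1/\gamma))}}\Big)
\]
for an absolute constant $c'>0$. Each of them had at most $(1+\gamma)r$ edges before trimming. Summing over the geometrically increasing sizes $r\le n$ gives the stated bound.
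\end{proof}

\end{document}
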